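\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vir}{\mathfrak{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dds}{\tfrac{d}{ds}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Virasoro modules from Laurent polynomials]{Irreducible Virasoro modules of nonzero central charge from Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Laurent polynomial with poles at both $0$ and $\infty$. The vector fields preserving $\C[f]$ lift to a subalgebra $\fk_f$ of the Virasoro algebra, of infinite dimension and infinite codimension. For generic $f$ and every nonzero central charge, we prove that each irreducible $\fk_f$-module with nonzero annihilator induces an irreducible Virasoro module. We characterize the irreducible Virasoro modules that arise in this way and determine when two of them are isomorphic. They are free over the enveloping algebras of both the positive and the negative part, so they cannot be obtained from highest weight, Whittaker or tensor density modules by tensor products and subquotients. In particular, irreducible Weyl modules yield irreducible Virasoro modules of every nonzero central charge.
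\end{abstract}
\maketitle

\noindent{\em Keywords:} Virasoro algebra, irreducible module, induced module, Weyl module, Laurent polynomial moment problem

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B35, 17B66, 17B68

\section{Introduction}

All vector spaces are over the field $\C$ of complex numbers, and $U(\fa)$ is the enveloping algebra of a Lie algebra $\fa$. The annihilator of an $\fa$-module is always taken in $U(\fa)$.

The {\em Virasoro algebra} $\Vir$ has a basis $\{c,d_i: i\in\Z\}$, where $c$ is central and
$$[d_i,d_j]=(j-i)d_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}c.$$
We put $\Vir_+=\spn\{d_i:i\ge0\}$ and $\Vir_-=\spn\{d_i:i\le0\}$.

By Mathieu's theorem \cite{Ma}, an irreducible weight module with finite dimensional weight spaces has a highest weight, has a lowest weight, or belongs to the intermediate series. Much work has gone into finding out what other irreducible modules exist. Whittaker modules \cite{OW} and their generalizations were treated uniformly in \cite{MZ}. Lu and Zhao \cite{LZ} twisted irreducible modules $A$ over $\C[t,t^{-1},\ddt]$ into Virasoro modules $A_b$. Further families come from tensor products \cite{CGZ,TZ}, from modules over finite dimensional solvable Lie algebras \cite{LLZ}, and from subalgebras of finite codimension in $\Vir_+$ or in $\Vir$ \cite{MW,OW2,Ph}.

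All these modules are small on at least one side: over $\Vir_+$ or over $\Vir_-$, they are sums of submodules with nonzero annihilator (see Sect.5.4). Moreover, the twisting construction only gives central charge zero. This is unavoidable. Pham and Tan \cite{PT} proved that $U(\Vir)/(c-\gamma)$ is simple for $\gamma\ne0$, so this algebra has no nonzero homomorphism into an algebra of finite Gelfand--Kirillov dimension. One is led to ask whether Mathieu's pattern persists, so that every irreducible module is small on one side.

In this paper we show that it fails at every nonzero central charge, and we classify a large class of irreducible modules that are free on both sides. Let $f\in\C[t,t^{-1}]$ have poles at both $0$ and $\infty$. The vector fields $\xi$ with $\xi(f)\in\C[f]$ lift to a subalgebra $\fk_f\subset\Vir$. It is isomorphic to $r(s)\C[s]\dds$, where the roots of $r$ are the critical values of $f$. For a $\fk_f$-module $N$ and $\gamma\in\C$, let $c$ act on $N$ by $\gamma$ and put
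$$\Ind_{f,\gamma}(N)=U(\Vir)\otimes_{U(\fk_f\oplus\C c)}N.$$
We assume that $f$ is {\em nondegenerate} in the sense of Sect.2. This holds for generic $f$ with any prescribed orders of poles, and for $t^q+t^{-p}$ with $p,q$ coprime. Our main result is the following.

\smallskip
{\em For $\gamma\ne0$, the map $N\mapsto\Ind_{f,\gamma}(N)$ is a bijection, up to isomorphism, from the irreducible $\fk_f$-modules with nonzero annihilator to the irreducible $\Vir$-modules of central charge $\gamma$ that contain a nonzero $\fk_f$-submodule with nonzero annihilator. The induced module determines $f$ up to $f\mapsto af+b$.}
\smallskip

One may take for $N$ any character, or a twisted irreducible Weyl module. The simplest case says that
$$d_1-d_{-1}-a,\qquad d_2-d_{-2}-b,\qquad c-\gamma$$
generate a maximal left ideal of $U(\Vir)$ for all $a,b\in\C$ and all $\gamma\ne0$. We do not treat degenerate $f$ or modules $N$ with zero annihilator, and we do not classify all irreducible Virasoro modules.

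Several ingredients come from earlier work. The closest is \cite{PT}, where the PBW degree in $U(\Vir)/(c-\gamma)$ is lowered by operators that annihilate $\Vir/\C c$ but not $\Vir$. We use the same principle. Here, however, the operators must lie in $U(\fk_f)$, and they also act on $N$. The encoding of such operators by polynomials with high vanishing along diagonals is due to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}; see also \cite{Pe}, and \cite{LZ,LLZ,BF} for the quadratic case. Subalgebras attached to maps of curves appear in \cite{Bu,BI}, and representations of the subalgebra attached to $t+t^{-1}$ are studied in \cite{BHP}. Nondegeneracy is a case of the Laurent polynomial moment problem \cite{Pa,PPZ}.

Here is the plan. In Sect.2 we construct $\fk_f$ and show that generic $f$ is nondegenerate. In Sect.3 we attach two integers to each $\fk_f$-module with nonzero annihilator; they tell us which operators to use. In Sect.4 we prove irreducibility and the classification (Theorem 10) and determine the isomorphism classes (Theorem 12). In Sect.5 we give examples and compare them with the known families (Theorem 16).

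\section{The subalgebras $\fk_f$ of the Virasoro algebra}

Let $R=\C[t,t^{-1}]$ and $W=R\ddt$. A dot denotes $\ddt$, and $\Res$ is the residue at $t=0$. With $d_i=t^{i+1}\ddt$ we have $\Vir=W\oplus\C c$ and
\begin{equation}\label{vir}
[a\ddt,b\ddt]=(a\dot b-\dot ab)\ddt+\tfrac1{12}\Res(\dddot a\,b\,dt)\,c .
\end{equation}

Call $f\in R$ {\em proper} if it has a pole of order $p\ge1$ at $0$ and a pole of order $q\ge1$ at $\infty$. Fix such an $f$. For each $\mu\in\C$ the function $f-\mu$ has $p+q$ zeros in $\C^*$, counted with multiplicity. Hence $f:\C^*\to\C$ is onto, and
\begin{equation}\label{sat}
\C(f)\cap R=\C[f].
\end{equation}
Both $t$ and $t^{-1}$ are integral over $\C[f]$, so $R$ is a finitely generated $\C[f]$-module.

We identify $\C[f]$ with $\C[s]$ by $s=f$, and a prime denotes $\dds$. The derivation $D=\dot f^{-1}\ddt$ of $\C(t)$ extends $\dds$, and $W=\{\alpha D:\alpha\in\dot fR\}$. Let $r\in\C[s]$ be the product of $s-\mu$ over the distinct critical values $\mu$ of $f$ on $\C^*$. Put
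$$L_f=\{\xi\in W:\xi(f)\in\C[f]\}.$$

\begin{lemma}\label{Lf}
\begin{enumerate}[$(a).$]
\item We have $\dot fR\cap\C[s]=r\C[s]$, and so $L_f=r\C[s]D$.
\item The space $P=\dot fR/r\C[s]\cong W/L_f$ is a free $\C[s]$-module.
\item We have $L_f\cap\Vir_+=L_f\cap\Vir_-=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). If $f-\mu$ vanishes to order $k\ge2$ at a point of $\C^*$, then $\dot f$ vanishes there to order $k-1$. So $g(f)/\dot f$ is regular at this point if and only if $g(\mu)=0$.

(b). The module $P$ embeds in $R/\C[s]$. The latter is finitely generated, and it is torsion-free by \eqref{sat}.

(c). The function $\dot f$ has $p+q$ zeros in $\C^*$, counted with multiplicity, and fewer than $p+q$ of them lie in any one fibre of $f$. Hence $\deg r\ge2$. For $0\ne g\in r\C[s]$, the Laurent polynomial $g(f)/\dot f$ has lowest exponent $p+1-p\deg g\le0$ and highest exponent $1-q+q\deg g\ge2$. Thus $gD$ lies in neither $\Vir_+$ nor $\Vir_-$.
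\end{proof}

We now rewrite \eqref{vir} in the coordinate $s$. Let $u=\ddot f/\dot f$, and let $S=\dot u-u^2/2$ be the Schwarzian derivative of $f$. For $\alpha=a\dot f\in\dot fR$ put
$$e(\alpha)=a\ddt+\tfrac1{12}\Res(Sa\,dt)\,c\in\Vir .$$

\begin{lemma}\label{cocycle}
For $\alpha,\beta\in\dot fR$ we have
\begin{equation}\label{br}
[e(\alpha),e(\beta)]=e(\alpha D\beta-\beta D\alpha)+\tfrac1{12}\Res(\beta\,D^3\alpha\,df)\,c .
\end{equation}
Consequently $\fk_f=e(r\C[s])$ is a subalgebra of $\Vir$ isomorphic to $r\C[s]\dds$.
\end{lemma}

\begin{proof}
Let $\alpha=a\dot f$ and $\beta=b\dot f$. Then $D\alpha=\dot a+au$, and two more differentiations give $\dot f^2D^3\alpha=\dddot a+2S\dot a+\dot Sa$. Integrating by parts, we get
$$\Res(\beta\,D^3\alpha\,df)=\Res(\dddot a\,b\,dt)-\Res\big(S(a\dot b-\dot ab)\,dt\big).$$
Together with \eqref{vir} this proves \eqref{br}. If $\alpha,\beta\in\C[s]$, then the form $\beta D^3\alpha\,df$ is exact, so its residue is zero.
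\end{proof}

Note that $\Vir/(\fk_f\oplus\C c)\cong P$, and that $\fk_{af+b}=\fk_f$ for $a\in\C^*$, $b\in\C$.

We call a proper $f$ {\em nondegenerate} if every $\beta\in R$ satisfying
$$\Res(\beta f^i\,df)=0\quad\text{for all } i\ge0$$
belongs to $\C[f]$. The formula $\lambda(\beta)=\Res(\beta\,df)$ defines a linear function $\lambda$ on $P$. If $f$ is nondegenerate, then
\begin{equation}\label{sep}
\text{the functions $\pi\mapsto\lambda(h\pi)$, $h\in\C[s]$, separate the points of $P$.}
\end{equation}
Part (a) of the next lemma is known from the moment problem (see \cite{Pa,PPZ}). We include the short proof.

\begin{lemma}\label{generic}
\begin{enumerate}[$(a).$]
\item If the monodromy group of $f$ is doubly transitive, then $f$ is nondegenerate.
\item If $f$ has $p+q$ distinct critical values on $\C^*$, then $f$ is nondegenerate. For any $p,q\ge1$ this condition holds on a nonempty Zariski open set of $f$. It holds for $t^q+t^{-p}$ if $p$ and $q$ are coprime.
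\end{enumerate}
\end{lemma}

\begin{proof}
(a). For large $|s|$ let $t_1(s),\dots,t_{p+q}(s)$ be the roots of $f(t)=s$, the first $p$ being those near $0$. For $\beta\in R$, the function $\varphi(s)=\sum_{j\le p}\beta(t_j(s))$ is meromorphic at $\infty$, and $\Res(\beta f^i\,df)$ equals the residue of $\varphi(s)s^i\,ds$ at $\infty$. Suppose that these residues vanish for all $i\ge0$. Then $\varphi$ is a polynomial.

The vectors $z\in\C^{p+q}$ with $\sum_jz_j\beta(t_j)\in\C(s)$ form a submodule for the monodromy group. It contains $(1,\dots,1)$ and the nonconstant vector that defines $\varphi$. By double transitivity, $\C^{p+q}/\C(1,\dots,1)$ is irreducible, so the submodule is all of $\C^{p+q}$. Thus $\beta\in\C(f)$, and $\beta\in\C[f]$ by \eqref{sat}.

(b). In this case the monodromy group is transitive and is generated by transpositions. Hence it is the full symmetric group, and (a) applies.

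The condition is Zariski open. The function $t^q+t^{-p}$ has $p+q$ simple critical points $\tau$, the roots of $\tau^{p+q}=p/q$. Its critical values $(1+p/q)\tau^{-p}$ are distinct if $p,q$ are coprime. For arbitrary $p,q$, the map sending a nearby $f$ to its critical values has differential $\delta f\mapsto(\delta f(\tau))_\tau$ at $t^q+t^{-p}$. This differential is onto by interpolation, so some nearby $f$ has distinct critical values.
\end{proof}

\section{Modules over the Lie algebra $r\C[s]\dds$}

In this section $r\in\C[s]$ is any nonzero polynomial and $\fa=r\C[s]\dds$. Thus $\fa$ may be $\fk_f$, $\Vir_+$ or $\Vir_-$. For $g\in\C[s]$ put $x(g)=rg\dds$, so that
$$[x(g),x(h)]=x\big(r(gh'-g'h)\big).$$
For $n\ge0$ define a linear map $T:\C[y_1,\dots,y_n]\to U(\fa)$ by
$$T\big(g_1(y_1)\cdots g_n(y_n)\big)=x(g_1)\cdots x(g_n).$$
We use the same notation for any ordered list of variables. Let $\partial_i=\partial/\partial y_i$, and let $\tau_i$ interchange $y_i$ and $y_{i+1}$. Checking on products, we obtain
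\begin{align}
T(F)-T(\tau_iF)&=T\big(r(y_i)(\partial_{i+1}F-\partial_iF)|_{y_{i+1}=y_i}\big),\label{swap}\\
[x(h),T(F)]&=T\Big(\sum_ir(y_i)\big(h(y_i)\partial_iF-h'(y_i)F\big)\Big).\label{ad}
\end{align}
The right side of \eqref{swap} involves $n-1$ variables.

We say that $F\in\C[y_1,\dots,y_n]$ {\em kills} a vector $v$ of an $\fa$-module if $T(FG)v=0$ for all $G\in\C[y_1,\dots,y_n]$. The polynomials that kill every vector of a module $X$ form an ideal $I_n(X)$.

\begin{lemma}\label{rules}
\begin{enumerate}[$(a).$]
\item If $(y_i-y_{i+1})^2$ divides $F$, then $T(F)=T(\tau_iF)$.
\item If $F$ is a product of differences $y_i-y_j$, then the vectors killed by $F$ form a submodule.
\item If $F\in I_k(X)$ and $i_1<\dots<i_k\le n$, then $F(y_{i_1},\dots,y_{i_k})^{n-k+1}\in I_n(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{swap}. The operator in \eqref{ad} preserves the ideal generated by a product of differences, and this gives (b).

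For (c) we use induction on $n$, the case $n=k$ being trivial. Take a multiple of the given power of $F$, and move one variable not among the $y_{i_j}$ to the far left by \eqref{swap}. Each correction term has $n-1$ variables and is divisible by the $(n-k)$th power of $F$. The main term is a sum of left multiples of elements of the same kind. All of them annihilate $X$ by induction.
\end{proof}

Let $\Delta$ denote the Vandermonde product of a list of variables. We say that $X$ has {\em rank at most $\rho$} if a power of $\Delta(y_1,\dots,y_{\rho+1})$ kills $X$. The least such $\rho\ge0$ is the {\em rank} of $X$. Rank $0$ means that $\fa X=0$.

A {\em pattern} is a division of $y_1,\dots,y_n$ into consecutive nonempty blocks, some of which are {\em marked}. A marked block must have at least two variables. The pattern has {\em type $(j,l)$} if it has $j$ blocks, of which $l$ are marked. We attach two polynomials to a pattern:
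\begin{itemize}
\item $\Theta$ is the product of $y_a-y_b$ over all $a<b$ in different blocks;
\item $Z$ is the product over the marked blocks of $(y_{b-1}-y_b)^4$, where $y_b$ is the last variable of the block.
\end{itemize}
The pattern {\em kills} $X$ if $Z\Theta^m$ kills $X$ for large $m$. By Lemma \ref{rules}(a), variables from different blocks may be moved past each other in any multiple of $\Theta^2$. In particular the order of the blocks does not matter.

In the {\em short} pattern of type $(j,l)$, the unmarked blocks have one variable and the marked blocks have two. In the {\em long} pattern they have two and three variables respectively. Thus $X$ has rank at most $\rho$ exactly when the short pattern of type $(\rho+1,0)$ kills $X$.

On a tensor product $X_1\otimes\dots\otimes X_k$, the element $T(F)$ acts as a sum of terms, one for each way of assigning the variables to the factors. In each term we expand $F$ according to the assignment, and let the variables assigned to $X_i$ act on $X_i$ through $T$, in their given order. The term is zero if $F$ is divisible by a polynomial in the variables assigned to some $X_i$ that kills $X_i$.

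\begin{lemma}\label{blocks}
\begin{enumerate}[$(a).$]
\item If the short pattern of type $(j,l)$ kills $X$, then so does every pattern of type $(j',l')$ with $j'\ge j$ and $l'\ge l$.
\item Let $X_i$ have rank at most $\rho_i$. Take a pattern with $j$ blocks, and let $F$ be a multiple of $\Theta^m$ with $m$ sufficiently large. If $j>\sum\rho_i$, then $T(F)$ annihilates $X_1\otimes\dots\otimes X_k$. If $j=\sum\rho_i$, then the only assignments that contribute to $T(F)$ give exactly $\rho_i$ whole blocks to $X_i$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Choose $l$ marked blocks and $j-l$ further blocks. Move the last two variables of each of the former, and the last variable of each of the latter, to the far right. The polynomial $Z\Theta^m$ is divisible by the corresponding polynomial of the short pattern in these variables.

(b). By (a), a term vanishes if some $X_i$ receives variables from more than $\rho_i$ blocks. Each block meets at least one factor, so both statements follow by counting the pairs of a block and a factor that meet.
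\end{proof}

Let $\cA=\C[s,r\dds]$, a subalgebra of the Weyl algebra. As in \cite{LZ}, an $\cA$-module $A$ and a number $b$ give an $\fa$-module $A_b$, on which $g\dds\in\fa$ acts as $g\dds+bg'$. The adjoint module $\fa$ is $(r\C[s])_{-1}$, and the $\fk_f$-module $\Vir/\C c$ is $(\dot fR)_{-1}$. Part (a) of the next lemma is a form of \cite[Lemma 5]{LZ}.

\begin{lemma}\label{quad}
Let $G\in\C[y_1,y_2]$.
\begin{enumerate}[$(a).$]
\item The element $T((y_1-y_2)^2G)$ acts on $A_b$ as multiplication by $2b(1-b)r^2G(s,s)$. In particular $A_b$ has rank at most $1$.
\item Let $\fa=\fk_f$ act on $\Vir$ by the adjoint action. If $v\in\Vir$ has image $\bar v\in P$, then
$$T\big((y_1-y_2)^4G\big)\cdot v=2\lambda\big(r^2G(s,s)\bar v\big)\,c .$$
In particular $\Vir$ has rank at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\in\C[y_1,y_2]$ put $H=r(y_1)r(y_2)F$. Below, subscripts denote partial derivatives, and all functions of $y_1,y_2$ are evaluated at $y_1=y_2=s$. Multiplying two operators of the form $g\dds+bg'$, we see that $T(F)$ acts on $A_b$ as
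$$H\big(\dds\big)^2+\big((1+b)H_2+bH_1\big)\dds+bH_{22}+b^2H_{12}.$$
This gives (a).

In (b), the result lies in $\C c$ by (a). For $\alpha_1,\alpha_2\in r\C[s]$, formula \eqref{br} shows that the component of $[e(\alpha_1),[e(\alpha_2),e(\beta)]]$ along $c$, relative to $\Vir=e(\dot fR)\oplus\C c$, is
$$\tfrac1{12}\Res\big(\alpha_1'''(\alpha_2D\beta-\alpha_2'\beta)\,df\big)
=-\tfrac1{12}\Res\big((\alpha_1''''\alpha_2+2\alpha_1'''\alpha_2')\beta\,df\big).$$
So the component of $T(F)\cdot e(\beta)$ along $c$ is $-\frac1{12}\lambda((H_{1111}+2H_{1112})\beta)$. For $F=(y_1-y_2)^4G$ we have $H_{1111}=-H_{1112}=24r^2G$, and (b) follows.
\end{proof}

For the Lie algebra $W$, the analogue of part (a) below is proved in \cite{Pe} on the basis of \cite{FKK}. The first step of our proof follows these papers.

\begin{lemma}\label{ann}
\begin{enumerate}[$(a).$]
\item An $\fa$-module $X$ has nonzero annihilator if and only if it has finite rank.
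\item If $v$ is a common eigenvector of a subalgebra of finite codimension in $\fa$, then $U(\fa)v$ has finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). By the PBW theorem, each element of $U(\fa)$ is uniquely a sum $\sum_jT(F_j)$ with $F_j$ symmetric in $j$ variables. In particular $T(\Delta^{2m})\ne0$, so a module of finite rank has nonzero annihilator.

Conversely, let $X\ne0$ be annihilated by $w=\sum_{j\le n}T(F_j)$, where $F_n\ne0$. Then $n\ge1$. Take $n$ unmarked blocks $(u_i,u_i')$ and put $F=\Theta^m\prod_i(u_i-u_i')^2\,G(u_1,\dots,u_n)$, with $m$ large and $G$ symmetric. Apply $T(F)$ to $w$ by the adjoint action. The map $T:\fa^{\otimes j}=\C[y_1,\dots,y_j]\to U(\fa)$ is a module homomorphism. By Lemmas \ref{blocks}(b) and \ref{quad}(a), the terms with $j<n$ are annihilated, and the result is a nonzero scalar multiple of $T(EG)$, where
$$E=\Delta^{4m}F_n\prod_ir(y_i)^2 .$$
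So $T(EG)X=0$ for all symmetric $G$. By Lemma \ref{rules}(a) the same holds for all $G$. Thus $I_n(X)\ne0$.

By \eqref{ad}, the ideal $I_n(X)$ is stable under the derivations $\sum_ir(y_i)h(y_i)\partial_i$. These span the tangent space at each point whose coordinates are distinct and are not roots of $r$. At such a point, a suitable derivation lowers any positive order of vanishing, so the point is not a zero of $I_n(X)$. Put $n'=n+\deg r$. By Lemma \ref{rules}(c), no point with distinct coordinates is a zero of $I_{n'}(X)$. By the Nullstellensatz, $I_{n'}(X)$ contains a power of $\Delta$.

(b). Let $B$ be the space of $g$ such that $x(g)$ and $x(sg)$ lie in the subalgebra. It has finite codimension in $\C[s]$. For $g,h\in B$, the element
$$x(2rgh)=[x(g),x(sh)]-[x(sg),x(h)]$$
annihilates $v$. Write $\C[s]=B+C$ with $\dim C<\infty$. Choose $h_1\ne0$ with $h_1C\subset B$, and then $0\ne h_2\in B$ with $h_1h_2\in B$. Then $h_1h_2\C[s]=(h_1h_2)B+h_2(h_1C)$ lies in the span of products of two elements of $B$. So $x(h\C[s])v=0$ for $h=rh_1h_2$.

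Let $n=\deg h+1$. By the Nullstellensatz, some power $\Delta(y_1,\dots,y_n)^m$ lies in the ideal generated by the $h(y_i)$. In a multiple of $\Delta^2h(y_i)$ we may move $y_i$ to the far right. Hence $\Delta^{m+2}$ kills $v$, and it kills $U(\fa)v$ by Lemma \ref{rules}(b).
\end{proof}

Let $X\ne0$ have finite rank $\rho$. The short pattern of type $(\rho,0)$ does not kill $X$; for $\rho=0$ this pattern is empty and $T(1)=1$. Let $l\le\rho$ be the largest integer such that the short pattern of type $(\rho,l)$ does not kill $X$. We call $(\rho,l)$ the {\em type} of $X$.

We call $X$ {\em pure} if all its nonzero submodules have the same type. An irreducible module of finite rank is pure. The type of a submodule is lexicographically at most that of $X$, so every nonzero module of finite rank contains a pure submodule.

\begin{lemma}\label{pure}
Let $N$ be pure of type $(\rho,l)$, and let $Z_0,\Theta_0$ belong to the long pattern of type $(\rho,l)$. Then for every $m$, the polynomial $Z_0\Theta_0^m$ kills no nonzero vector of $N$.
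\end{lemma}

\begin{proof}
This is clear for $\rho=0$, so let $\rho\ge1$. We may assume that $m\ge2$. By Lemma \ref{rules}(b), the vectors killed by $Z_0\Theta_0^m$ form a submodule $X$.

Take variables $z_1,\dots,z_\rho$, followed by the variables $y$ of the short pattern of type $(\rho,l)$, with its polynomials $Z(y)$ and $\Theta(y)$. For a permutation $\sigma$, adjoin $z_{\sigma(i)}$ to the $i$th block for each $i$. Let $\Theta_\sigma$ be the product of the differences of variables in different enlarged blocks. Moving $z_{\sigma(i)}$ to the front of the $i$th block produces the long pattern, so $Z\Theta_\sigma^m$ kills $X$. By Lemma \ref{rules}(c), so does a power of the Vandermonde product of any $\rho+1$ of the variables $z,y$.

We claim that $\Delta(z)\Theta(y)$ vanishes at each common zero of these Vandermonde products and of all the $\Theta_\sigma$. Such a point has at most $\rho$ distinct coordinates. If $\Delta(z)\Theta(y)\ne0$ there, then the $z_i$ take all $\rho$ values, and the $\rho$ blocks of $y$ take pairwise disjoint sets of values. So each block is constant, and $\Theta_\sigma\ne0$ for some $\sigma$. This proves the claim.

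By the Nullstellensatz, $\Delta(z)^kZ(y)\Theta(y)^k$ kills $X$ for some $k$. Hence $\Delta(z)^k$ kills $T(Z\Theta^kG)X$ for every $G\in\C[y]$. The vectors of $N$ killed by $\Delta(z)^k$ form a submodule of rank less than $\rho$, which is zero by purity. So the short pattern of type $(\rho,l)$ kills $X$. By purity again, $X=0$.
\end{proof}

\section{Irreducible induced modules over the Virasoro algebra}

We now take $\fa=\fk_f$, and regard $N$ as the subspace $1\otimes N$ of $M=\Ind_{f,\gamma}(N)$. Let $M_k$ be the span of the products of at most $k$ elements of $\Vir$ applied to $N$. By the PBW theorem,
\begin{equation}\label{gr}
M_k/M_{k-1}\cong S^k(P)\otimes N .
\end{equation}
The following lemma is the main step. In its proof, $k$ blocks turn the $k$ Virasoro factors into central elements. A long pattern occupies $N$, and this prevents the first $k$ blocks from acting on $N$.

\begin{lemma}\label{key}
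Let $f$ be nondegenerate, let $\gamma\ne0$, and let $N$ be a pure $\fk_f$-module. Then every nonzero $\fk_f$-submodule of $\Ind_{f,\gamma}(N)$ has nonzero intersection with $N$.
\end{lemma}

\begin{proof}
Let $w\in M_k\setminus M_{k-1}$ with $k\ge1$. We will find $F$ such that $0\ne T(F)w\in N$.

Multiplication $\Vir^{\otimes k}\otimes N\to M_k$ is a homomorphism of $\fk_f$-modules. It is onto because $\gamma\ne0$. Choose a preimage $\tilde w$ of $w$, project it to $P^{\otimes k}\otimes N$, and let $\omega$ be the sum of the $k!$ tensors obtained by permuting the first $k$ factors. By \eqref{gr}, $\omega\ne0$.

Let $(\rho,l)$ be the type of $N$. Consider the pattern that consists of $k$ marked blocks $(u_i,u_i')$, followed by the long pattern of type $(\rho,l)$ in variables $y$. Let $Z,\Theta$ be its polynomials, and let $Z_0,\Theta_0$ be those of the long pattern. Fix a sufficiently large even $m$, and put
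$$F=Z\Theta^m\,G(u_1,\dots,u_k,y)$$
for an arbitrary polynomial $G$.

\medskip
{\bf Step 1.} We determine the assignments that contribute to $T(F)\tilde w$.

There are $k+\rho$ blocks. By Lemmas \ref{blocks}(b) and \ref{quad}(b), each factor $\Vir$ receives one whole block, and $N$ receives $\rho$ whole blocks.

A marked block with three variables annihilates $\Vir$. Indeed, its last two variables map $\Vir$ into $\C c$ by Lemma \ref{quad}(b), and its first variable annihilates $c$. So all $l$ such blocks go to $N$.

If a block $(u_i,u_i')$ also went to $N$, then $N$ would receive a pattern with $\rho$ blocks, more than $l$ of them marked. Such a pattern kills $N$, by the definition of $l$ and Lemma \ref{blocks}(a). Therefore the blocks $(u_i,u_i')$ go to the $k$ factors $\Vir$, in any order, and the long pattern goes to $N$.

\medskip
{\bf Step 2.} We compute $T(F)w$.

Let $N^\sharp=\Hom_\C(\C[y],N)$. It is a $\C[y]$-module by $(g\varphi)(h)=\varphi(gh)$. Define
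$$\iota:N\to N^\sharp,\qquad \iota(n)(h)=T(Z_0\Theta_0^mh)\,n .$$
By Lemma \ref{pure}, $\iota$ is injective. The space $Y=P^{\otimes k}\otimes N^\sharp$ is a module over $\C[s_1,\dots,s_k,y]$, where $s_i$ acts on the $i$th copy of $P$. Define $\Lambda:Y\to N$ by
$$\Lambda(\pi_1\otimes\dots\otimes\pi_k\otimes\varphi)=\lambda(\pi_1)\cdots\lambda(\pi_k)\,\varphi(1).$$
Applying Lemma \ref{quad}(b) to each block $(u_i,u_i')$, which sets $u_i=u_i'=s_i$, we obtain from Step 1 that
\begin{equation}\label{value}
T(F)w=(2\gamma)^k\,\Lambda\big(G(s,y)\,Q(s,y)\,(1\otimes\iota)\omega\big)\in N,
\end{equation}
where
$$Q=\prod_ir(s_i)^2\prod_{i<j}(s_i-s_j)^{4m}\prod_{i,b}(s_i-y_b)^{2m}.$$

\medskip
{\bf Step 3.} We show that \eqref{value} is nonzero for some $G$.

By Lemma \ref{Lf}(b), $Y$ is a direct sum of copies of the polynomial module $N^\sharp[s_1,\dots,s_k]$. As a polynomial in $s_1,\dots,s_k$, the element $Q$ has lexicographic leading coefficient $1$. So multiplication by $Q$ is injective on $Y$, and $Q(1\otimes\iota)\omega\ne0$.

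For $G=h_1(s_1)\cdots h_k(s_k)g(y)$, the map $\eta\mapsto\Lambda(G\eta)$ is the tensor product of the maps $\pi\mapsto\lambda(h_i\pi)$ and $\varphi\mapsto\varphi(g)$. The former separate the points of $P$ by \eqref{sep}, and the latter separate the points of $N^\sharp$. Hence their tensor products separate the points of $Y$. This completes the proof.
\end{proof}

We can now state the irreducibility and classification theorem.

\begin{theorem}\label{main}
Let $f$ be a nondegenerate proper Laurent polynomial, and let $\gamma\in\C^*$.
\begin{enumerate}[$(i).$]
\item Let $N$ be a $\fk_f$-module with nonzero annihilator. Then $\Ind_{f,\gamma}(N)$ is an irreducible $\Vir$-module if and only if $N$ is irreducible. In this case $N$ is its only irreducible $\fk_f$-submodule.
\item Let $V$ be an irreducible $\Vir$-module of central charge $\gamma$ that contains a nonzero $\fk_f$-submodule with nonzero annihilator. Then $V\cong\Ind_{f,\gamma}(N)$ for an irreducible $\fk_f$-module $N$ with nonzero annihilator.
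\end{enumerate}
\end{theorem}

\begin{proof}
(i). A proper nonzero submodule of $N$ induces a proper nonzero submodule of $\Ind_{f,\gamma}(N)$. Conversely, let $N$ be irreducible. It has finite rank by Lemma \ref{ann}(a), so it is pure. By Lemma \ref{key}, every nonzero $\fk_f$-submodule of $\Ind_{f,\gamma}(N)$ contains $N$. Since $N$ generates the induced module, (i) follows.

(ii). By Lemma \ref{ann}(a), $V$ contains a pure $\fk_f$-submodule $N$. The natural map $\Ind_{f,\gamma}(N)\to V$ is onto. Its kernel meets $N$ trivially, so the kernel is zero by Lemma \ref{key}. Finally $N$ is irreducible by (i).
\end{proof}

We turn to isomorphisms. The next lemma will recover $f$ from the induced module.

\begin{lemma}\label{faithful}
Let $f,g$ be proper Laurent polynomials. Suppose that some $\Ind_{f,\gamma}(N)$ contains a nonzero $\fk_g$-submodule with nonzero annihilator. Then $g\in\C[f]$.
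\end{lemma}

\begin{proof}
We use the notation of Sect.3 for $\fa=\fk_g$, so that $s=g$, while $P$ still denotes $\Vir/(\fk_f\oplus\C c)$.

Suppose that the image of $\fk_g$ in $P$ is infinite dimensional. Then the $x(s^i)$ have linearly independent images in $P$ for $i$ in some infinite set. Choose $\chi\in P^*$ with $\chi(x(s^i))=i!$ for these $i$, and put $\psi(h)=\chi(x(h))$. The sequence $\psi(s^i)$ is not exponentially bounded, so it satisfies no linear recurrence. Thus $\psi$ vanishes on no nonzero ideal of $\C[s]$. In other words, the functions $h\mapsto\psi(hh_1)$, $h_1\in\C[s]$, separate the points of $\C[s]$.

Hence for each nonzero $F\in\C[y_1,\dots,y_n]$ there is $G$ with $\psi^{\otimes n}(FG)\ne0$. This number is the value at $\chi$ of the symbol of $T(FG)$ in $S^n(P)$, so the symbol is nonzero. By \eqref{gr}, $T(FG)$ acts injectively on $\Ind_{f,\gamma}(N)$. So no nonzero $\fk_g$-submodule has finite rank, contrary to Lemma \ref{ann}(a).

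Therefore $L_f\cap L_g$ has finite codimension in $L_g$, and there is $0\ne\xi\in L_g$ with $\xi,g\xi\in L_f$. It follows that $g\in\C(f)$, and $g\in\C[f]$ by \eqref{sat}.
\end{proof}

\begin{theorem}\label{iso}
Let $f,g$ be nondegenerate and let $\gamma,\gamma'\in\C^*$. Let $N$ and $N'$ be irreducible modules with nonzero annihilator over $\fk_f$ and $\fk_g$ respectively. Then $\Ind_{f,\gamma}(N)\cong\Ind_{g,\gamma'}(N')$ if and only if all of the following hold:
\begin{enumerate}[$(i).$]
\item $\gamma=\gamma'$;
\item $g=af+b$ for some $a\in\C^*$ and $b\in\C$, so that $\fk_g=\fk_f$;
\item $N\cong N'$ as $\fk_f$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions clearly suffice. Suppose that the modules are isomorphic. The action of $c$ gives (i). Lemma \ref{faithful} gives $\C[f]=\C[g]$, which is (ii). The last statement of Theorem \ref{main}(i) then gives (iii).
\end{proof}

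\section{Examples and comparison with known modules}

In this section $f$ is nondegenerate unless stated otherwise.

\subsection{Modules induced from characters}

The derived algebra of $\fk_f$ is $x(r\C[s])$. So the characters of $\fk_f\cong r\C[s]\dds$ are
$$\chi\big(g\dds\big)=\sum_{r(\mu)=0}b_\mu\,g'(\mu),\qquad b_\mu\in\C .$$
By Theorem \ref{main}, $\Ind_{f,\gamma}(\C_\chi)$ is irreducible for all $\chi$ and all $\gamma\ne0$. In contrast with Verma modules, no values of the $b_\mu$ are exceptional.

For $\gamma=0$ the module is reducible. Indeed, at a critical point where $f-\mu$ vanishes to order $k$, the vector field $gD\in L_f$ vanishes and has linear part $g'(\mu)/k$. So $\chi$ extends to the strictly larger subalgebra of all vector fields that vanish at the critical points. Inducing from that subalgebra gives a proper nonzero quotient.

\begin{corollary}\label{simplest}
Let $a,b,\gamma\in\C$. The quotient of $U(\Vir)$ by the left ideal generated by $d_1-d_{-1}-a$, $d_2-d_{-2}-b$ and $c-\gamma$ is free of rank one over $U(\Vir_+)$ and over $U(\Vir_-)$. It is irreducible if and only if $\gamma\ne0$. Different triples $(a,b,\gamma)$ with $\gamma\ne0$ give non-isomorphic modules.
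\end{corollary}

\begin{proof}
Take $f=t+t^{-1}$, so that $r=s^2-4$. Then $\fk_f\oplus\C c$ is spanned by $c$ and the elements $K_n=d_n-d_{-n}$, $n\ge1$. It is a complement to $\Vir_+$ and to $\Vir_-$. The $K_n$ span the fixed subalgebra of the automorphism $d_n\mapsto-d_{-n}$, $c\mapsto-c$. This subalgebra is generated by $K_1$ and $K_2$, since
$$[K_1,K_n]=(n-1)K_{n+1}-(n+1)K_{n-1}\quad\text{for } n\ge2.$$
Its characters $K_n\mapsto n(b_1+(-1)^nb_2)$, given by the linear parts at $t=\pm1$, take arbitrary values on $K_1,K_2$. So the quotient is of the form $\Ind_{f,\gamma}(\C_\chi)$. The statement follows from the discussion above and Theorem \ref{iso}.
\end{proof}

{\bf Remark:} Some hypothesis on $f$ is necessary in Theorem \ref{main}. If $f$ is a polynomial of degree at least $2$ in a Laurent polynomial $g$, then $L_f\subsetneq L_g$. A character restricted from $\fk_g\oplus\C c$ then induces a reducible module.

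\subsection{Modules from Weyl modules}

Let $A$ be an irreducible module over $\cA=\C[s,r\dds]$ with $rA\ne0$. We refer to Block \cite{Bl} for the irreducible modules over such algebras. The kernel and the image of $r$ on $A$ are submodules, so $r$ acts bijectively.

\begin{corollary}\label{weyl}
Let $b\in\C\setminus\{0,1\}$ and $\gamma\in\C^*$. Then $\Ind_{f,\gamma}(A_b)$ is an irreducible $\Vir$-module. For fixed $f$, it determines $\gamma$, $b$ and the $\cA$-module $A$.
\end{corollary}

\begin{proof}
By Lemmas \ref{quad}(a) and \ref{ann}(a), $A_b$ has nonzero annihilator. If $X$ is a nonzero $\fk_f$-submodule, then $0\ne r^2\C[s]X\subset X$ by Lemma \ref{quad}(a). The subspace $r^2\C[s]X$ is stable under $s$ and under $x(1)=r\dds+br'$, so it equals $A$. Thus $A_b$ is irreducible, and Theorem \ref{main} applies.

By Theorem \ref{iso}, it remains to consider an isomorphism $\phi:A_b\to B_{b_1}$ of two such $\fk_f$-modules. By Lemma \ref{quad}(a), there is $\kappa\ne0$ with $\phi\, r^2h=\kappa\, r^2h\,\phi$ for all $h\in\C[s]$. Comparing $h=1$ and $h=r^2$ gives $\kappa=1$. As $r$ is bijective, $\phi$ commutes with $\C[s]$. The operator $x(s)-s\,x(1)$ acts on $A_b$ as $br$, so $b=b_1$. Hence $\phi$ also commutes with $r\dds$.
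\end{proof}

{\bf Example 1.} Let $r(\mu)\ne0$ and $A=\cA/\cA(s-\mu)\cong\C[\theta]$, where $\theta=r\dds$. The operator $s-\mu$ lowers the degree in $\theta$ by exactly one, so $A$ is irreducible. The modules $\Ind_{f,\gamma}(A_b)$ are counterparts, at nonzero central charge, of the modules $\Omega(\mu,b)$ of \cite{LZ}.

{\bf Example 2.} Let $A=\C[s,r^{-1}]e^{1/r}$. Then $r\dds$ acts on the coefficient of $e^{1/r}$ as $r\dds-r'/r$. This operator lowers the order of a coefficient by exactly one at each root of $r$, and at each of its other zeros. Hence $A$ is irreducible, and Corollary \ref{weyl} applies.

\subsection{Whittaker type modules}

Lemma \ref{ann}(b) and Theorem \ref{main} give the following counterpart for $\fk_f$ of the classification in \cite{MZ}.

\begin{corollary}
Let $V$ be an irreducible $\Vir$-module of central charge $\gamma\ne0$. Suppose that a subalgebra of finite codimension in $\fk_f$ has a common eigenvector in $V$. Then $V$ has a unique irreducible $\fk_f$-submodule $N$, and $V\cong\Ind_{f,\gamma}(N)$.
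\end{corollary}

\subsection{The known families}

Let $\mathcal C_+$ be the class of $\Vir$-modules that are sums of $\Vir_+$-submodules of finite rank. Define $\mathcal C_-$ in the same way with $\Vir_-$. Each class is closed under subquotients and, by Lemma \ref{blocks}(b), under tensor products.

The computation in Lemma \ref{quad}(b), with $f=t$ and $r=s$, shows that $\Vir$ has rank at most $1$ over $\Vir_+$. So a $\Vir$-module generated by a $\Vir_+$-submodule of finite rank lies in $\mathcal C_+$. By Lemma \ref{ann}(b), this covers highest weight modules and the modules of \cite{OW,MZ,MW,OW2,Ph}. The intermediate series and the modules of \cite{LZ} lie in $\mathcal C_+$ by Lemma \ref{quad}(a). So do the modules of \cite{LLZ}, which are killed by a power of $y_1-y_2$. Hence the tensor products of \cite{CGZ,TZ} lie in $\mathcal C_+$ too. The twists of all these modules by $d_n\mapsto-d_{-n}$, $c\mapsto-c$ lie in $\mathcal C_-$.

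\begin{theorem}\label{comp}
Each irreducible module $\Ind_{f,\gamma}(N)$ of Theorem \ref{main} is free over $U(\Vir_+)$ and over $U(\Vir_-)$. It belongs to neither $\mathcal C_+$ nor $\mathcal C_-$. In particular, it is not isomorphic to any of the modules listed above.
\end{theorem}

\begin{proof}
By Lemma \ref{Lf}(c), $\Vir_\pm\cap(\fk_f\oplus\C c)=0$. Freeness follows from the PBW theorem. Since $U(\Vir_\pm)$ is a domain, each nonzero submodule of a free $U(\Vir_\pm)$-module has zero annihilator. By Lemma \ref{ann}(a), it does not have finite rank.
\end{proof}

\end{document}
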